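\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nxt}{\bigcirc}
\newcommand{\vp}{\varphi}
\newcommand{\ssat}{\models^*}
\newcommand{\bm}{{\bf m}}
\newcommand{\bP}{{\bf P}}
\newcommand{\act}{{\it ACT}}
\newcommand{\Dem}{{\it Dem}}
\newcommand{\did}{{\rm did}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\cond}[1]{{\sf #1}}

\begin{document}

\title{Synthesis of Randomized Distributed Protocols from Knowledge-Based Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A knowledge-based specification says what the agents in a system must do, what they must know, and what they must not know. Synthesis from such specifications is decidable for one agent. For several agents it is undecidable, even in {\em hierarchical\/} environments, where the agents are linearly ordered by their information and purely temporal synthesis is decidable. In this work we show that randomness removes this obstacle. If the agents may toss coins, whose outcomes are seen by those better informed, then synthesis in hierarchical environments is decidable for the full logic of knowledge and branching time, for any number of agents. Finite-state protocols with boundedly many tosses per step suffice, and the algorithm costs one exponential per agent, as it does for temporal specifications. We also find the exact boundary. Synthesis is decidable if and only if the information order is linear and, whenever the specification may require an agent to be ignorant, the agent directly above it (if any) has a source of randomness.
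\end{abstract}

\section{Introduction}

The aim of program synthesis is to obtain a correct program directly from its specification. For a single program reacting to an environment, and a specification in temporal logic, this aim can be met algorithmically \cite{BL69,PR89}. For several programs with different views of the environment it cannot, as Pnueli and Rosner showed \cite{PR90}. The principal exception is the {\em hierarchical\/} case, in which the programs are linearly ordered by the information they receive \cite{PR90,KV01,FS05}.

Many requirements on distributed systems concern information as well as behavior, and are best stated in a logic of knowledge and time \cite{HM90,FHMV}. Some demand knowledge: a site may commit only if it knows that the others will. Others demand ignorance: an observer must never learn who sent a message \cite{HO08}. What an agent knows depends on the protocols being run, so a synthesis procedure has to construct the protocols and the meaning of the specification together. Van der Meyden and Vardi \cite{MV13} solved this problem for one agent. In the 1998 version of their work they conjectured that, like temporal synthesis, it is decidable for any number of agents in hierarchical environments.

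The conjecture was refuted by van der Meyden and Wilke \cite{MW05}, with two agents, one seeing everything and the other nothing. The decidable cases found since then each give up something substantial. One may forbid requirements of ignorance, or require all communication to be public \cite{MW05,BLMR17}. One may replace knowledge by an approximation \cite{HM16}. Or one may let the agents reason as if they did not know which protocols are running \cite{Puc10,MM18}. The last option is unsound for secrecy against an observer who does know them.

Our goal in this paper is to solve the hierarchical problem for the whole logic, under its standard semantics. We add one resource, which designers of protocols for secrecy have always used \cite{Cha88}: the agents may toss coins. A coin is part of its owner's observation, and so, in a hierarchy, it is also seen by the agents above. The specification must hold for all outcomes of the coins, and no bound on their number is given in advance. Our main result is that synthesis then becomes decidable, with finite-state solutions and at the cost of one exponential per agent. We go on to classify all choices of an information order, a set of agents with coins, and a set of agents whose ignorance may be specified. The classification has the decidability results for a single agent and for positive formulae as special cases, and it shows exactly where the coins are needed.

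Undecidability without coins comes from counting. The histories that a poorly informed agent considers possible behave like tokens, and each requirement of ignorance uses one up. With coins, tokens can be copied. This alone does not give an algorithm: infinitely many requirements of ignorance need witnesses, and the witnesses may converge to a run that violates a liveness requirement. Our key technical tool is a way to keep only boundedly many histories at each local state without creating such a run. Among histories of the same type we keep two. The one {\em nearest\/} to meeting its liveness requirements serves to continue into the future. The one {\em farthest\/} from meeting them serves as a parent for the witnesses.

Several ingredients come from earlier work. The labelling of local states by knowledge sets is from \cite{MV13}, and the elimination of one agent at a time is from \cite{PR90,KV01}. Our tableaux are a form of the automata of Janin and Walukiewicz \cite{JW95}. Signatures, and the use of least signatures, are from \cite{SE89,EJ91}. Pruning a graph of runs to one parent per node is familiar from determinization \cite{MS95}.

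Section~\ref{sec:defs} defines the problem. Section~\ref{sec:char} characterizes realizability by towers of labelled trees, and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:limits} proves the classification. Section~\ref{sec:disc} draws some consequences, among them one for knowledge-based programs, and Section~\ref{sec:concl} lists open problems.

\section{Definitions}\label{sec:defs}

We use the framework of \cite{MV13}, with the actions of the environment absorbed into the transition function. We write $[m]$ for $\{1,\dots,m\}$.

Each agent $i\in[n]$ has a finite nonempty set $\act_i$ of actions. An {\em environment\/} is a tuple $E=\langle S,I,\tau,O_1,\dots,O_n,\pi\rangle$. Here $S$ is a finite set of states and $I\subseteq S$ is a nonempty set of initial states. The nonempty set $\tau(s,a_1,\dots,a_n)\subseteq S$ contains the possible results of a joint action in state $s$; for sets of actions, $\tau(s,A_1,\dots,A_n)$ denotes the corresponding union. The function $O_i$ maps $S$ onto a set $D_i$ of {\em observations}, and $\pi(s)$ is the set of atomic propositions true in $s$.

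A {\em protocol\/} for agent $i$ is a function $P_i$ from $D_i^+$ to nonempty subsets of $\act_i$. It is {\em finite-state\/} if it is computed by a deterministic finite automaton with output. For a sequence of states $r=s_0s_1\dots$, the {\em local state\/} of agent $i$ at time $t$ is $r_i(t)=O_i(s_0)\dots O_i(s_t)$. Thus agents are synchronous and have perfect recall. The sequence $r$ is a {\em run\/} of the joint protocol $\bP=\langle P_1,\dots,P_n\rangle$ if $s_0\in I$ and $s_{t+1}\in\tau(s_t,P_1(r_1(t)),\dots,P_n(r_n(t)))$ for all $t$. A {\em point\/} is a pair $(r,t)$, and a run $r'$ passes {\em through\/} $(r,t)$ if it agrees with $r$ at times $0,\dots,t$.

Formulae are built from atomic propositions with $\neg$, $\wedge$, $\nxt$ (next), $U$ (until), $\exists$ and $K_1,\dots,K_n$. They are evaluated at points. The Boolean and linear-time operators have their usual meaning, and
\begin{enumerate}
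\item $(r,t)\models\exists\vp$ if $(r',t)\models\vp$ for some run $r'$ of $\bP$ through $(r,t)$;
\item $(r,t)\models K_i\vp$ if $(r',t)\models\vp$ for all runs $r'$ of $\bP$ with $r'_i(t)=r_i(t)$.
\end{enumerate}
We use the standard abbreviations, including $\Diamond$, $\Box$ and $\forall=\neg\exists\neg$. An occurrence of a subformula is {\em negative\/} if it lies under an odd number of negations, and {\em positive\/} otherwise. The joint protocol $\bP$ {\em realizes\/} $\psi$ in $E$ if $(r,0)\models\psi$ for all its runs $r$. When the states record the last joint action, $\did_i(a)$ says that the last action of agent $i$ was $a$.

The environment is {\em hierarchical\/} if there are maps $h_i:D_i\to D_{i+1}$ with $O_{i+1}=h_i\circ O_i$ for $i<n$. Agent 1 is then the best informed. Common knowledge needs no separate operator, since it coincides with the knowledge of the least informed member of the group.

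We now add coins. For positive integers $\bm=(m_1,\dots,m_n)$, the environment $E^\bm$ has states $(s,c_1,\dots,c_n)$ with $s\in S$ and $c_i\in[m_i]$. The component $s$ evolves as in $E$ and alone determines the propositions. The {\em coins\/} $c_i$ take arbitrary values, initially and after each step. Agent $i$ observes
\[(O_i(s),c_i,\dots,c_n).\]
If $E$ is hierarchical, so is $E^\bm$. For $J\subseteq[n]$, we say that $\psi$ is {\em realizable in $E$ with sources $J$\/} if some joint protocol realizes $\psi$ in some $E^\bm$ with $m_i=1$ for all $i\notin J$. The case $J=\emptyset$ is realizability as defined in \cite{MV13}.

Call agent $j$ {\em screened\/} if $j=1$ or $j-1\in J$. A formula is {\em admissible\/} for $J$ if $K_j$ occurs in it negatively only for screened $j$. If $J\supseteq[n-1]$, every formula is admissible.

\begin{example}
Let agent 1 see the state and let agent 2 see nothing. Suppose first that there is one initial state, that agent 1 has $k$ actions, and that the state merely records the last of them. The formula
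\[\Box\Big(\bigvee_a K_1\nxt\did_1(a)\ \wedge\ \bigwedge_a\neg K_2\neg\nxt\did_1(a)\Big)\]
says that agent 1 always knows its next action, while agent 2 can rule none out. It is realizable in $E^\bm$ exactly when $m_1\ge k$. So no fixed amount of randomness serves for all specifications.

Suppose instead that agent 1 has an action that stops the system for good, and consider $\Diamond{\sf stopped}\wedge\Box\neg K_2{\sf stopped}$. For every $t$, agent 1 can satisfy the first conjunct and keep agent 2 ignorant up to time $t$. Yet the formula is realizable in no $E^\bm$: by K\"onig's lemma, the witnesses for the second conjunct yield a run that never stops. So the requirements of ignorance cannot be treated one at a time.
\end{example}

\section{A Characterization of Realizability}\label{sec:char}

Fix a hierarchical environment $E$, a set $J$, and a formula $\psi$ admissible for $J$. In this section we describe a solution by $n$ labelled trees, whose nodes stand for the local states of the $n$ agents. The description does not mention $\bm$. All trees are rooted, unordered and finitely branching.

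Let $\Phi$ consist of the subformulae of $\psi$ and their negations. A {\em record\/} for agent $i$ is a tuple $(o_i,A_i,X_i,Y_i)$, where $o_i\in D_i$, $\emptyset\ne A_i\subseteq\act_i$, and $X_i,Y_i\subseteq S\times\Phi$. We require $X_i=Y_i$ if $i$ is screened. Intuitively, $o_i$ is the agent's last observation and $A_i$ is its set of actions. The sets $X_i$ and $Y_i$ are an upper and a lower bound on the set of pairs $(s,\vp)$ such that the agent considers it possible that the state is $s$ and $\vp$ holds.

An {\em $i$-label\/} is a tuple of records for the agents $i,\dots,n$, with $o_{j+1}=h_j(o_j)$ for $i\le j<n$. An {\em $i$-tree\/} is a tree whose root is labelled $\bot$ and whose other nodes carry $i$-labels. We write $o_j(u)$, $A_j(u)$, and so on, for the components of the label of $u$, and call $o_i(u)$ the observation of $u$.

A 1-tree determines a set of behaviors, as follows. Its {\em initial positions\/} are the pairs $(u,s)$ where $u$ is a child of the root, $s\in I$ and $O_1(s)=o_1(u)$. There is a {\em step\/} from $(u,s)$ to $(u',s')$ if $u'$ is a child of $u$, $s'\in\tau(s,A_1(u),\dots,A_n(u))$ and $O_1(s')=o_1(u')$. A {\em position\/} is a pair reachable by steps from an initial position, and a {\em trace\/} is an infinite sequence of positions linked by steps.

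We define $\theta\ssat\vp$, for a trace $\theta$ and $\vp\in\Phi$, by treating the Boolean and linear-time operators as usual and reading the rest from the first position $(u,s)$ of $\theta$:
\begin{enumerate}
\item $\theta\ssat p$ if $p\in\pi(s)$;
\item $\theta\ssat\exists\chi$ if $(s,\chi)\in X_1(u)$;
\item $\theta\ssat K_j\chi$ if $X_j(u)$ contains no pair of the form $(s',\neg\chi)$.
\end{enumerate}
A 1-tree is {\em correct\/} if it satisfies two conditions.
\begin{description}
\item[(\cond{Real})] If $u$ is a child of the root, $X_1(u)$ contains no pair $(s,\neg\psi)$.
\item[(\cond{Poss})] For $u$ other than the root, $(s,\vp)\in X_1(u)$ iff $(u,s)$ is a position and some trace $\theta$ starting at $(u,s)$ has $\theta\ssat\vp$.
\end{description}

Next we relate the trees of adjacent agents. Let $U$ be an $i$-tree and $V$ an $(i+1)$-tree. A {\em projection\/} from $U$ to $V$ consists of a map $f:U\to V$ and a set $U^+\subseteq U$, its {\em support}. The map sends the root to the root and children of $u$ to children of $f(u)$. The support contains the root and is closed under taking parents. We say that $u$ lies {\em over\/} $f(u)$, and require the following.
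\begin{description}
\item[(\cond{Lab})] For $u$ other than the root, the label of $f(u)$ is that of $u$ without its first record.
\item[(\cond{Up})] For $u$ other than the root, $X_i(u)\subseteq X_{i+1}(f(u))$.
\item[(\cond{Down})] For $v$ other than the root, $Y_{i+1}(v)\subseteq\bigcup\{Y_i(u):u\in U^+,\ f(u)=v\}$.
\item[(\cond{Succ})] For every $u$, every child $v'$ of $f(u)$ and every $d\in D_i$ with $h_i(d)=o_{i+1}(v')$, some child of $u$ lies over $v'$ and has observation $d$.
\item[(\cond{One})] If $i\notin J$, then the child in \cond{Succ} is unique and $f$ is injective on $U^+$.
\end{description}
An $n$-tree is {\em full\/} if every node has, for each $d\in D_n$, a child with observation $d$, and has exactly one such child if $n\notin J$. A {\em tower\/} is a sequence of $i$-trees $T_i$, for $i\in[n]$, with projections $f_i:T_i\to T_{i+1}$, such that $T_1$ is correct and $T_n$ is full. We use the word ``over'' also for composites of the $f_i$, including the identity.

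For $i<n$, the children described in \cond{Succ} form the {\em choice set\/} of $(u,v',d)$. In $T_n$, the children of $u$ with observation $d$ form the choice set of $(u,d)$. The tower is {\em $\bm$-bounded\/} if the choice sets in $T_i$ have at most $m_i$ elements.

\begin{theorem}\label{thm:char}
{\rm(a)} If $\psi$ is realizable in $E$ with sources $J$, then there is a tower.\\
{\rm(b)} If there is an $\bm$-bounded tower, then $\psi$ is realizable in $E^\bm$.
\end{theorem}

\begin{proof}
(a) Let $\bP$ realize $\psi$ in $E^\bm$, where $m_i=1$ for $i\notin J$. Divide the agents into intervals, called {\em blocks}, by starting a new block at each screened agent. Only the last agent of a block can be in $J$, so the agents of a block see the same coins, apart from trivial ones.

For each block $b,\dots,p$ with $p\in J$, enlarge the range of $c_p$ to $[m_p]\times D_b$. Call the new component the {\em guess}, and let all protocols ignore it. A run is now an old run together with arbitrary guesses. By induction on formulae, truth at a point is as it was before, whatever the guesses; for $K_j$ and $\exists$, combine the relevant old run with the present guesses. So $\psi$ is still realized, and we work with the enlarged coins from now on.

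Let $T_i$ be the tree of all finite sequences of observations of agent $i$, coins included. Let $f_i$ apply $h_i$ and delete $c_i$ in every letter. For nonempty $u\in T_i$, let $o_i(u)$ be the $D_i$-component of its last letter and let $A_i(u)=P_i(u)$. Let $X_i(u)$ be the set of $(s,\vp)$ such that $\vp$ holds at some point where agent $i$ has local state $u$ and the state of $E$ is $s$. Then
\begin{equation}\label{eq:union}
X_{i+1}(v)=\bigcup\{X_i(u):f_i(u)=v\}.
\end{equation}
The records of the later agents are copied as \cond{Lab} requires. Conditions \cond{Up} and \cond{Succ}, the first half of \cond{One}, and fullness are immediate.

We define the sets $Y_i$ and the supports block by block. For a block $b,\dots,p$ we put $Y_b=X_b$. If $p\notin J$, so that $p=n$, we put $Y_i=\emptyset$ for $b<i\le p$ and let the supports consist of the root. Suppose that $p\in J$. For $b\le i\le p$ and $u\in T_i$, let $\gamma(u)\in T_b$ be the sequence that has the same coins as $u$ and has the guesses in $c_p$ as its $D_b$-components. Call $u$ {\em truthful\/} if $\gamma(u)$ lies over $u$. For $b<i\le p$, put $Y_i(u)=X_b(\gamma(u))$ if $u$ is truthful, and $Y_i(u)=\emptyset$ otherwise.

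For $b\le i<p$, let the support of $f_i$ be the set of truthful nodes. It is closed under parents. A truthful node is determined by its coins, so $f_i$ is injective on the support. If $v\in T_{i+1}$ is truthful, the image of $\gamma(v)$ in $T_i$ is a truthful node over $v$ with the same set $Y$. This gives \cond{Down} for $f_i$.

If $p<n$, let the support of $f_p$ be all of $T_p$. Take $x\in Y_{p+1}(w)=X_{p+1}(w)$. By (\ref{eq:union}), $x\in X_b(u)$ for some $u\in T_b$ over $w$. Changing the guesses in $c_p$ alters neither $X_b(u)$ nor $w$, so we may take $u$ to be truthful. The image $v$ of $u$ in $T_p$ then has $x\in Y_p(v)$. This gives \cond{Down} for $f_p$.

It remains to show that $T_1$ is correct. Agent 1 sees all coins, so runs correspond bijectively to traces from initial positions, and every trace is a suffix of one of these. Let $\theta(r,t)$ be the trace of $r$ from time $t$ on. We claim that $(r,t)\models\vp$ iff $\theta(r,t)\ssat\vp$, for $\vp\in\Phi$. The proof is by induction. The Boolean and temporal cases are immediate, and the case $K_j\chi$ is the definition of $X_j$.

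For $\exists\chi$, let $(u,s)$ be the position of $(r,t)$. If $(r,t)\models\exists\chi$ then clearly $(s,\chi)\in X_1(u)$. Conversely, suppose that $\chi$ holds at a point $(r',t)$ with position $(u,s)$. Following $r$ up to time $t$ and $r'$ afterwards gives a run $r''$ through $(r,t)$ with $\theta(r'',t)=\theta(r',t)$. By the induction hypothesis $(r'',t)\models\chi$. This proves the claim, and \cond{Poss} and \cond{Real} follow from it.

\smallskip
(b) For each choice set in $T_i$, fix a map from $[m_i]$ onto it. In this way a value of $c_i$ {\em selects\/} a member of the set. We define maps $g_i$ from sequences of observations of agent $i$ in $E^\bm$ to $T_i$, for $i=n,\dots,1$. The empty sequence goes to the root. Let $\ell'=\ell\cdot(d,c_i,\dots,c_n)$. If $i=n$, then $g_n(\ell')$ is selected by $c_n$ from the choice set of $(g_n(\ell),d)$. If $i<n$, let $\bar\ell'$ be the sequence of agent $i+1$ determined by $\ell'$. Then $g_i(\ell')$ is selected by $c_i$ from the choice set of $(g_i(\ell),g_{i+1}(\bar\ell'),d)$. By induction, $g_i(\ell')$ has observation $d$ and lies over $g_{i+1}(\bar\ell')$, so these choice sets are defined. We put
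\[P_i(\ell)=A_i(g_i(\ell)).\]

If $r$ is a run of this joint protocol, with states $s_0,s_1,\dots$ of $E$, then the pairs $(g_1(r_1(t)),s_t)$ form a trace from an initial position, by \cond{Lab}. Again let $\theta(r,t)$ be its part from time $t$ on.

Conversely, take a trace with positions $(u_1^t,s_t)$ that starts at an initial position, and let $u_i^t$ be the image of $u_1^t$ in $T_i$. Each $u_i^t$ belongs to exactly one choice set. Call a value of $c_i$ {\em suitable\/} at time $t$ if it selects $u_i^t$. Suitable values exist, and any assignment of suitable values turns the trace into a run having that trace. The coins of a run are suitable for its own trace. Moreover, the node $u_j^t$ alone determines $O_j(s_0),\dots,O_j(s_t)$, and determines which values of $c_j,\dots,c_n$ are suitable up to time $t$. Hence, for every point $(r,t)$:
\begin{enumerate}
\item[(i)] The traces $\theta(r',t)$ with $r'$ through $(r,t)$ are exactly the traces from the position of $(r,t)$.
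\item[(ii)] The traces $\theta(r',t)$ with $r'_j(t)=r_j(t)$ are exactly the traces from positions $(u,s)$ with $u$ over $g_j(r_j(t))$.
\end{enumerate}
To obtain $r'$ in (i), precede the given trace by the positions of $r$, and keep all coins of $r$ up to time $t$. In (ii), precede it by any steps from an initial position, and keep the coins $c_j,\dots,c_n$ of $r$ up to time $t$.

We now show by induction that $\theta(r,t)\ssat\vp$ implies $(r,t)\models\vp$ if $\vp$ occurs positively in $\psi$, and that the converse holds if $\vp$ occurs negatively. The Boolean and temporal cases are immediate. For $\exists\chi$, both implications pass from $\chi$ to $\exists\chi$ by (i) and \cond{Poss}.

For $K_j\chi$, let $v=g_j(r_j(t))$ and let $X$ be the union of the sets $X_1(u)$ for $u\in T_1$ over $v$. By (ii) and \cond{Poss}, $X$ contains no pair $(s,\neg\chi)$ iff $\theta(r',t)\ssat\chi$ for all $r'$ with $r'_j(t)=r_j(t)$. By \cond{Up}, \cond{Down} and $Y_1=X_1$, we have
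\[Y_j(v)\subseteq X\subseteq X_j(v).\]
The second inclusion gives the implication for a positive occurrence. If the occurrence is negative then $j$ is screened, so $X=X_j(v)$, and the converse implication follows.

By \cond{Real} and \cond{Poss}, $\theta(r,0)\ssat\psi$ for every run $r$. Hence $\psi$ is realized. \qed
\end{proof}

\section{An Algorithm for Realizability}\label{sec:alg}

Section~\ref{sec:words} collects the facts that we need about automata and games. Section~\ref{sec:tab} introduces tableaux and shows that they are closed under projection. Section~\ref{sec:real} uses this to decide whether a tower exists.

\subsection{Automata, Games and Signatures}\label{sec:words}

An infinite sequence of {\em priorities\/} from $\{0,\dots,e\}$ is {\em even\/} if the least priority that occurs infinitely often is even. This is the acceptance condition of parity automata and the winning condition of parity games.

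\begin{proposition}\label{pro:known}
\begin{enumerate}
\item {\rm\cite{VW94}} A linear-time formula $\vp$ can be translated into a nondeterministic B\"uchi automaton with $2^{O(|\vp|)}$ states.
\item {\rm\cite{Pit07}} From a nondeterministic B\"uchi automaton with $k$ states one can build a deterministic parity automaton for the complement language, with $2^{O(k\log k)}$ states and $O(k)$ priorities.
\item {\rm\cite{EJ91,Zie98}} The winner of a parity game with $k$ vertices and $e$ priorities has a positional winning strategy, and both can be computed in time $k^{O(e)}$.
\end{enumerate}
\end{proposition}

A {\em signature\/} is a tuple $\mu=(\mu_0,\dots,\mu_e)$ of ordinals. Signatures are ordered lexicographically. Write $\mu\rhd_p\mu'$ if $(\mu_0,\dots,\mu_p)\ge(\mu'_0,\dots,\mu'_p)$, with strict inequality when $p$ is odd. This relation is preserved when $\mu$ is increased or $\mu'$ is decreased. The following lemma is standard \cite{SE89,EJ91}.

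\begin{lemma}\label{lem:sig}
{\rm(a)} If $\mu^t\rhd_{p_t}\mu^{t+1}$ for all large $t$, then $p_0p_1\dots$ is even.\\
{\rm(b)} If the nodes $u$ of a tree have priorities $\Omega(u)$ and all infinite branches are even, then there are signatures with $\mu(u)\rhd_{\Omega(u)}\mu(u')$ for all children $u'$ of $u$.
\end{lemma}

\begin{proof}
(a) If the least recurring priority $p$ were odd, the tuples $(\mu^t_0,\dots,\mu^t_p)$ would eventually never increase, and would decrease infinitely often.

(b) For odd $p$, put $w\prec_p u$ if $w$ is a proper descendant of $u$ and the least priority on the path from $u$ to $w$, excluding $w$, is $p$. This relation is well-founded, because all branches are even. Let $\mu_p(u)$ be the rank of $u$ in it, and put $\mu_p=0$ for even $p$. Let $u'$ be a child of $u$ and let $p\le\Omega(u)$ be odd. Then $w\prec_pu'$ implies $w\prec_pu$, so $\mu_p(u)\ge\mu_p(u')$. If $p=\Omega(u)$, then $u'\prec_pu$ and the inequality is strict. \qed
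\end{proof}

\subsection{Tableaux on Infinite Trees}\label{sec:tab}

A {\em tableau\/} for $i$-trees has a finite set $Q$ of states, an initial state $q_0$, a transition relation $\to$ on $Q$, and a set $W\subseteq Q^\omega$. Each state $q$ has a label, which is $\bot$ or an $i$-label, and a family $\Dem(q)$ of subsets of $Q$, its {\em demands}. The initial state is labelled $\bot$, and no transition enters a state labelled $\bot$. A {\em derivation\/} on an $i$-tree $T$ is a label-preserving map $\rho:T\to Q$ such that
\begin{enumerate}
\item $\rho$ sends the root to $q_0$, and $\rho(u)\to\rho(u')$ for all children $u'$ of $u$;
\item for each $\Delta\in\Dem(\rho(u))$, some child $u'$ of $u$ has $\rho(u')\in\Delta$;
\item along each infinite branch, the sequence of states is in $W$.
\end{enumerate}
The tableau {\em accepts\/} $T$ if there is a derivation on $T$.

In a {\em parity tableau}, each state $q$ has a priority $\Omega(q)$, and $W$ consists of the sequences whose priorities are even. Suppose instead that the complement of $W$ is accepted by a B\"uchi automaton with $k$ states. By Proposition~\ref{pro:known}(2), the product with a deterministic automaton for $W$ is a parity tableau that accepts the same trees. It has $|Q|\cdot2^{O(k\log k)}$ states and $O(k)$ priorities, and the number of demands per state is unchanged. It therefore suffices to describe the {\em forbidden\/} sequences by a small B\"uchi automaton.

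Let $N=\|E\|+2^{|\psi|}$, where $\|E\|$ is the size of $E$, including the sets of actions. The number of labels is $2^{\poly(N)}$.

\begin{lemma}\label{lem:base}
One can build a parity tableau that accepts exactly the correct 1-trees. It has $2^{\poly(N)}$ states, and $\poly(N)$ priorities and demands per state.
\end{lemma}

\begin{proof}
For $\ssat$, a subformula beginning with $\exists$ or $K_j$ is a proposition whose value at $(u,s)$ is determined by $s$ and the label of $u$. So for each $\vp\in\Phi$ there is a B\"uchi automaton, with a single initial state $z_\vp$, that reads the labels and states along a trace $\theta$ and accepts iff $\theta\ssat\vp$. Let $Z$ be the disjoint union of their state sets. Then $|Z|=\poly(N)$.

Given a 1-tree, form a graph $H$ whose vertices are the triples $(u,s,z)$, with $(u,s)$ a position and $z\in Z$. An edge of $H$ takes a step from $(u,s)$, and a transition from $z$ on the letter given by $(u,s)$. A vertex is {\em live\/} if some path from it meets accepting states infinitely often. Condition \cond{Poss} says that $X_1(u)$ is the set of $(s,\vp)$ such that $(u,s,z_\vp)$ is live.

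Apart from $q_0$, the states of the tableau are tuples $(\sigma,B,L,R)$. Here $\sigma$ is a 1-label, which is the label of the state, and $B\subseteq S$, $L\subseteq B\times Z$ and $R\subseteq(S\times Z)\times L$. We require that $X_1(\sigma)=\{(s,\vp):(s,z_\vp)\in L\}$.

A transition from $q_0$ to $(\sigma,B,L,R)$ requires that $B=\{s\in I:O_1(s)=o_1(\sigma)\}$, that $R=\emptyset$, and that $X_1(\sigma)$ contain no pair $(s,\neg\psi)$. A transition from $(\sigma,B,L,R)$ to $(\sigma',B',L',R')$ requires that $B'$ be the set of states reached from $B$ by a step between nodes labelled $\sigma$ and $\sigma'$. It also requires that each pair in $R'$ start in $L$ and describe an edge of $H$ between such nodes. For each $x\in L$, the state demands a child whose relation $R'$ has $x$ in its domain. The state $q_0$ has no demands. A branch is forbidden if it carries either
\begin{enumerate}
\item[(i)] an infinite path through the relations $R$ that meets accepting states only finitely often, or
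\item[(ii)] a path of $H$ that starts outside $L$ and meets accepting states infinitely often.
\end{enumerate}
These paths may start at any node. A B\"uchi automaton with $O(|S|\cdot|Z|)$ states can guess them.

In any derivation, $B$ lists the positions at each node. The demands and (i) ensure that the members of $L$ are live, and (ii) ensures that all live vertices are in $L$. So an accepted tree is correct.

Conversely, in a correct tree let $L$ list the live vertices. Let each live vertex pick one live successor. If the vertex is not accepting, let it pick one nearer to an accepting live vertex. Let $R$ list the picked edges that enter the node. This gives a derivation. \qed
\end{proof}

The next lemma is the main step. The nodes over a given node may be arbitrarily many, and a tableau must describe them with a bounded amount of information.

\begin{lemma}\label{lem:proj}
Let $G$ be a parity tableau for $i$-trees, $i<n$, whose numbers of states, priorities and demands per state are at most $k$. One can build a parity tableau $G'$ that accepts an $(i+1)$-tree $V$ iff some tree accepted by $G$ has a projection to $V$. It has $2^{\poly(N+k)}$ states, and $\poly(k)$ priorities and demands per state.
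\end{lemma}

\begin{proof}
A {\em token\/} is a pair $(q,+)$ or $(q,-)$, where $q$ is a state of $G$. It inherits the label, demands and priority of $q$. The initial state of $G'$ is $(\bot,\{(q_0,+)\},\emptyset)$. The other states are the triples $(\sigma,C,R)$, labelled by the $(i+1)$-label $\sigma$, in which $R$ is a relation on tokens with range $C$ and the following hold.
\begin{enumerate}
\item Each pair in $R$ is a transition of $G$ when signs are ignored. No pair leads from a minus token to a plus token.
\item The label of each $y\in C$ is $\sigma$ preceded by one record, and $X_i(y)\subseteq X_{i+1}(\sigma)$.
\item $Y_{i+1}(\sigma)$ is contained in the union of the sets $Y_i(y)$ for plus tokens $y\in C$.
\item If $i\notin J$, then $C$ has at most one plus token.
\end{enumerate}
There is a transition from $(\sigma,C,R)$ to a noninitial state $(\sigma',C',R')$ if the domain of $R'$ is contained in $C$ and the following holds. For each $y\in C$ and each $d\in D_i$ with $h_i(d)=o_{i+1}(\sigma')$, some token $y'$ with observation $d$ has $(y,y')\in R'$, and this token is unique if $i\notin J$.

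For each $y\in C$ and each demand $\Delta$ of $y$, the state $(\sigma,C,R)$ demands a child whose relation $R'$ leads from $y$ to a token with state in $\Delta$. A {\em thread\/} along a branch is a sequence of tokens that starts with $(q_0,+)$ and follows the successive relations $R$. A branch is forbidden if it has an infinite thread whose priorities are not even. A B\"uchi automaton with $O(k^2)$ states can guess such a thread. This gives the stated bounds.

\smallskip
Suppose first that $G'$ has a derivation on $V$. Let $U$ be the tree of all pairs consisting of a node $v\in V$ and a thread along the path to $v$. Give each pair the state and label of its last token, and let $f$ send it to $v$. Let $U^+$ consist of the pairs whose thread has only plus tokens.

By induction on depth, every token in the set $C$ at $v$ ends a thread over $v$. By item 1, a thread that ends in a plus token has only plus tokens. So items 2 and 3 give \cond{Lab}, \cond{Up} and \cond{Down}. The transitions give \cond{Succ} and, with item 4, \cond{One}. The demands of $G'$ give those of $G$, and each infinite branch of $U$ is an even thread. Hence $G$ accepts $U$. We call $U$ the {\em unfolding\/} of the derivation. Its choice sets have at most $2k$ elements.

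\smallskip
Conversely, let $\rho$ be a derivation of $G$ on $U$, and let $f$ be a projection from $U$ to $V$ with support $U^+$. Give the nodes of $U$ signatures $\mu$ by Lemma~\ref{lem:sig}(b). Only finitely many nodes lie over any $v\in V$, since they all have the same depth. We may therefore choose {\em representatives\/} as follows, whenever there is a candidate.
\begin{itemize}
\item $u(v,q,-)$ has {\em least\/} signature among the nodes over $v$ with state $q$.
\item $u(v,q,+)$ has {\em greatest\/} signature among the nodes of $U^+$ over $v$ with state $q$.
\end{itemize}
We form a graph on the triples that have a representative. It has two kinds of edges.
\begin{description}
\item[Witness edges.] Let $x'$ be a plus triple whose representative is not the root, and let $w\in U^+$ be the parent of $u(x')$. There is an edge from $(f(w),\rho(w),+)$ to $x'$.
\item[Forward edges.] Let $x$ be any triple and $u'$ a child of $u(x)$. There is an edge from $x$ to $(f(u'),\rho(u'),-)$, unless there is a witness edge from $x$ to $(f(u'),\rho(u'),+)$.
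\end{description}
Keep only the triples reachable from $({\rm root},q_0,+)$. By induction on depth, these include all plus triples. Assign to $v\in V$ the state $(\sigma,C,R)$, where $\sigma$ is its label, $C$ lists the remaining triples at $v$, and $R$ lists the edges that enter them. We check that this is a derivation.

Every edge copies the states of an edge of $U$, and none leads from minus to plus. This gives item 1. Item 2 follows from \cond{Lab} and \cond{Up}. Item 3 follows from \cond{Down}, because the state of every node of $U^+$ over $v$ occurs in a plus token at $v$. Item 4 follows from \cond{One}.

For every child $u'$ of $u(x)$, the triple $x$ has an edge to exactly one of the triples $(f(u'),\rho(u'),\pm)$. So the demands are met, and \cond{Succ} supplies the tokens required by the transitions. Suppose that $i\notin J$. The node $w$ in the definition of a witness edge is then the only node of $U^+$ over $f(w)$, so it is itself the representative of the source of that edge. Thus all edges from $x$ arise from children of $u(x)$, and \cond{One} gives the required uniqueness.

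Finally, consider an infinite thread, viewed as a path of triples. Either it has only plus triples, or from some point on it has only minus triples. Let $x\to x'$ be one of its edges and let $p$ be the priority of $x$. If both triples are minus, the edge comes from a child $u'$ of $u(x)$, and minimality gives
\[\mu(u(x))\ \rhd_p\ \mu(u')\ \ge\ \mu(u(x')).\]
If both are plus, it comes from the parent $w$ of $u(x')$, and maximality gives
\[\mu(u(x))\ \ge\ \mu(w)\ \rhd_p\ \mu(u(x')).\]
In both cases $\mu(u(x))\rhd_p\mu(u(x'))$. The thread is even by Lemma~\ref{lem:sig}(a). \qed
\end{proof}

\subsection{Realizability}\label{sec:real}

Let $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. In the next theorem the polynomial may depend on $n$, and the algorithm is uniform in $n$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a hierarchical environment $E$ for $n$ agents, a set $J\subseteq[n]$ and a formula $\psi$ admissible for $J$, decides whether $\psi$ is realizable in $E$ with sources $J$. If it is, the algorithm returns $\bm$, with $m_i=1$ for $i\notin J$, and finite-state protocols that realize $\psi$ in $E^\bm$. The running time is $\exp_n(\poly(\|E\|+2^{|\psi|}))$.
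\end{theorem}

\begin{proof}
Let $G_1$ be the tableau of Lemma~\ref{lem:base}, and obtain $G_{i+1}$ from $G_i$ by Lemma~\ref{lem:proj}. Then $G_i$ has $\exp_i(\poly(N))$ states, and $\exp_{i-1}(\poly(N))$ priorities and demands per state. Each construction takes time polynomial in these bounds. By induction, a tower exists iff $G_n$ accepts a full tree.

Let $e$ bound the number of priorities and of demands per state in $G_n$. Consider the following parity game, started at its initial state. At a state $q$, the first player offers a set of at most $e+|D_n|$ successors of $q$. The set must meet every demand of $q$. It must also contain, for each $d\in D_n$, a state with observation $d$, and exactly one if $n\notin J$. The second player picks a member of the set. The first player loses if she cannot move, and wins an infinite play if it is even.

If $G_n$ accepts a full tree, she wins by following a derivation and offering the states of suitable children. If she wins, the finite plays consistent with a positional winning strategy form a full tree $T_n$ with a derivation. The game has $\exp_n(\poly(N))$ vertices, so Proposition~\ref{pro:known}(3) solves it within the stated time.

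If she loses, there is no tower, and $\psi$ is not realizable by Theorem~\ref{thm:char}(a). If she wins, take the tree $T_n$ just described and let $T_{n-1},\dots,T_1$ be the successive unfoldings. This tower is $\bm$-bounded, where $m_i$ is twice the number of states of $G_i$ for $i\in J$, and $m_i=1$ otherwise. Theorem~\ref{thm:char}(b) gives protocols that realize $\psi$ in $E^\bm$.

It remains to make these protocols finite-state. The {\em tag\/} of a node of $T_i$ is its last token if $i<n$, and its state if $i=n$. It determines the node's state and label. The members of a choice set have distinct tags. In $T_n$, the set of these tags depends only on $d$ and the tag of $u$. In $T_i$ for $i<n$, it depends only on $d$ and the tags of $u$ and $v'$, since the state of $v'$ contains the relation $R$. Let the tag selected by a coin depend only on the coin and on this set of tags. Agent $i$ then need only store the tags of $g_i(\ell)$ and of its images in $T_{i+1},\dots,T_n$. On each observation it updates them in the order $n,\dots,i$. \qed
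\end{proof}

\begin{corollary}\label{cor:full}
If all agents except possibly the least informed have sources, then realizability in hierarchical environments is decidable for all formulae. For $n$ agents it is in $(n+1)$-EXPTIME, and in $n$-EXPTIME for a fixed formula. Every realizable formula has a finite-state realization.
\end{corollary}

For $n=2$, the corollary needs only a private coin for the better informed agent. For $J=\emptyset$, Theorem~\ref{thm:main} gives the decidability results for one agent \cite{MV13} and for positive formulae \cite{MW05}. Coins do not affect the realizability of linear-time formulae without knowledge, so the known lower bounds for these apply. The problem is 2EXPTIME-hard for one agent \cite{PR89} and nonelementary when $n$ is part of the input \cite{PR90}.

\section{The Limits of Decidability}\label{sec:limits}

We now show that each hypothesis of Theorem~\ref{thm:main} is needed. Let $\succeq$ be a partial order on $[n]$. An environment {\em respects\/} $\succeq$ if $O_j$ is a function of $O_i$ whenever $i\succeq j$. In $E^\bm$, agent $i$ now sees the coins $c_j$ with $i\succeq j$. For $J,M\subseteq[n]$, let ${\rm Real}(\succeq,J,M)$ be the following problem. We are given an environment that respects $\succeq$ and a formula in which $K_j$ occurs negatively only for $j\in M$. We ask whether the formula is realizable with sources $J$.

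\begin{proposition}[\cite{PR90}]\label{pro:PR}
The following is undecidable. Given a linear-time formula $\vp$ over inputs $x,y$ and outputs $a,b$ with finite ranges, are there functions $F,G$ such that $\vp$ holds for all input sequences when $a_t=F(x_0\dots x_t)$ and $b_t=G(y_0\dots y_t)$?
\end{proposition}

\begin{theorem}\label{thm:class}
${\rm Real}(\succeq,J,M)$ is decidable iff $\succeq$ is linear and every member of $M$ is either the greatest agent or lies immediately below a member of $J$.
\end{theorem}

\begin{proof}
If the condition holds, number the agents from the greatest down. All permitted formulae are admissible, and Theorem~\ref{thm:main} applies.

Suppose that $j$ and $k$ are incomparable. Given $\vp$ as in Proposition~\ref{pro:PR}, let the state consist of freely chosen inputs $x,y$ and the last actions $a,b$ of agents $j,k$. The other agents have one action each. Agent $i$ observes $x$ iff $i\succeq j$, and $y$ iff $i\succeq k$. The specification is $\vp$ with $\nxt$ placed before each proposition about outputs. Functions $F,G$ give a realization without coins. Conversely, a realization gives such functions if we set all coins to 1 and pick one action from each set of actions.

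There remains the case of a linear order with some $l\in M$ such that $l>1$ and $j=l-1\notin J$. For two agents without coins, undecidability is due to \cite{MW05}. We give a proof that is unaffected by the other agents' coins. It uses the same idea of counting histories, together with Mayr's method for lossy counter machines \cite{May03}.

A {\em program\/} is a finite directed graph with an initial vertex and a vertex $f$. Its edges are labelled ${\sf inc}_k$, ${\sf dec}_k$ or ${\sf zero}_k$, for $k\in[3]$. An {\em execution\/} follows an infinite path from the initial vertex, with three nonnegative counters that start at 0. The instruction ${\sf inc}_k$ adds one to counter $k$, ${\sf zero}_k$ requires it to be 0, and ${\sf dec}_k$ subtracts any positive amount. A decrement by one is {\em exact}.

Given a deterministic two-counter machine, started with empty counters, build the following program. It increments counter 3 any number of times and goes to $f$. A {\em round\/} from $f$ simulates the machine on counters 1 and 2, with ${\sf dec}_3$ before each increment and ${\sf inc}_3$ after each decrement. When the machine halts, the program moves counters 1 and 2 to counter 3 by pairs of a decrement and an increment, tests that they are 0, and returns to $f$.

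If the machine halts, some execution with exact decrements visits $f$ infinitely often. Conversely, suppose that any execution visits $f$ infinitely often. The sum of the counters never increases from one visit to the next, and it decreases if the round has an inexact decrement. So some round is exact, and the machine halts.

We now define the environment. The actions of agent $l$ are the edges of the program, those of agent $j$ are {\sf keep} and {\sf drop}, and the other agents have one action each. A state consists of the last joint action and a {\em place\/} $p\in\{0,1,2,3,\times\}$. There is one initial state, with $p=0$. If $p=0$ and agent $l$ plays an edge labelled ${\sf inc}_k$, the next place may be either $0$ or $k$. If $p=k$, agent $l$ plays an edge labelled ${\sf dec}_k$ and agent $j$ plays {\sf drop}, the next place is $\times$. Otherwise the place is unchanged. Agents $1,\dots,j$ observe the state, and the others observe nothing. Let ${\sf zero}_k$ and ${\sf dec}_k$ also denote propositions about the last edge played. The specification is the conjunction of:
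\begin{enumerate}
\item $\Box\bigvee_{a,b}\forall\nxt(\did_j(a)\wedge\did_l(b))$;
\item a linear-time formula saying that the edges played form a path from the initial vertex that visits $f$ infinitely often;
\item $\Box\bigwedge_k(\nxt{\sf zero}_k\rightarrow K_l(p\ne k))$;
\item $\Box\bigwedge_k(\nxt{\sf dec}_k\rightarrow\neg K_l\neg(p=k\wedge\nxt(p=\times)))$.
\end{enumerate}

Suppose that it is realized in $E^\bm$ with $m_j=1$. Consider the points at time $t$ at which the coins $c_l,\dots,c_n$ have always shown 1. They are exactly the points with one particular local state of agent $l$. By item 1, that agent has a single action $b_t$ there. Let $H_t$ be the set of sequences of states of $E$ leading to these points. Since $m_j=1$, a member of $H_t$ determines the local state of agent $j$, and so, by item 1, its action.

Exactly one member of $H_t$ ends in place 0. It has two extensions in $H_{t+1}$ if $b_t$ is an increment, and in all other cases a member of $H_t$ has exactly one extension. Let counter $k$ be the number of members of $H_t$ that end in place $k$. Then ${\sf inc}_k$ adds exactly one. By item 3, ${\sf zero}_k$ is played only when the counter is 0. By item 4, ${\sf dec}_k$ subtracts a positive amount. No other changes occur. By item 2 we have an execution that visits $f$ infinitely often, so the machine halts.

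Conversely, suppose that the machine halts. Use no coins, and let agent $l$ play an exact execution that visits $f$ infinitely often. At each instruction ${\sf dec}_k$, let agent $j$ play {\sf drop} on exactly one member of $H_t$ that ends in place $k$. Everywhere else it plays {\sf keep}. By induction the counts agree with the counters, and the specification is realized. \qed
\end{proof}

Our model lets each agent see the coins of those below it. This too is needed, for a reason similar to one that arises with nondeterministic strategies \cite{SF07}.

\begin{proposition}
If the coin of agent 2 is hidden from agent 1, then realizability with sources $\{2\}$ or $\{1,2\}$ is undecidable in hierarchical environments for two agents, even for formulae without knowledge operators.
\end{proposition}

\begin{proof}
Take $\vp$ as in Proposition~\ref{pro:PR}. Agent 1 observes a free input $x$ and plays $a$. Agent 2 observes only its coin and plays a pair $(y,b)$. The state records $x$ and the last actions. Let $\vp'$ be $\vp$ with $\nxt$ placed before each proposition about $y$, $a$ or $b$. The specification is
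\[\nxt\vp'\ \wedge\ \Box\bigwedge_y\exists\nxt\nxt\bigvee_b\did_2(y,b).\]
Given $F$ and $G$, the agents ignore time 0, and thereafter agent 2 uses its coin as $y$. Conversely, take a realization. For every local state $\ell$ of agent 2 and every $y$, there are a coin $c$ and an output $b$ with $(y,b)\in P_2(\ell c)$. Making such choices repeatedly, from a fixed initial coin, defines $G$. Fixing the first input and the coins of agent 1, and picking one action from each of its sets, defines $F$. Every pair of input sequences then gives a run, which satisfies $\vp'$ at time 1. \qed
\end{proof}

\section{Discussion}\label{sec:disc}

We give three consequences of Theorem~\ref{thm:main}. Throughout this section $J\supseteq[n-1]$, so that all agents are screened.

\subsection{Knowledge in the Implementation}

Knowledge is defined from an agent's whole history, whereas a finite-state protocol retains little of it. As noted in \cite{MV13}, a protocol may therefore realize a specification without storing the knowledge that the specification mentions. Our protocols do store it.

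\begin{proposition}
For the protocols of Theorem~\ref{thm:main} and each subformula $K_j\chi$ of $\psi$, the memory state of agent $j$ determines whether $K_j\chi$ holds. The formula holds at a point iff $\chi$ holds at all points where agent $j$ has the same memory state.
\end{proposition}

\begin{proof}
As all agents are screened, the induction in Theorem~\ref{thm:char}(b) gives both implications for every subformula. So $K_j\chi$ is determined by $X_j$, which is determined by the memory state. If $K_j\chi$ holds, then it holds at all points with the same memory state, and hence so does $\chi$. The converse holds because equal local states give equal memory states. \qed
\end{proof}

\subsection{Implementing Knowledge-Based Programs}

A {\em knowledge-based program\/} \cite{FHMV} gives, for each agent $i$ and action $a$, a test $\vp^i_a$ that is a Boolean combination of formulae $K_i\chi$. The formulae $\chi$ may refer to the future and to the knowledge of other agents. A joint protocol {\em implements\/} the program if $P_i(r_i(t))=\{a:(r,t)\models\vp^i_a\}$ for all agents $i$ and at all points of its own runs.

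\begin{corollary}
For hierarchical $E$, it is decidable whether a knowledge-based program has an implementation in $E$ with sources $J$. If it has one, a finite-state implementation can be constructed.
\end{corollary}

\begin{proof}
Record the last joint action in the state, without changing the observations. As observed in \cite{MV13}, the implementations are then the protocols that realize $\Box\bigwedge_{i,a}(\vp^i_a\leftrightarrow\exists\nxt\did_i(a))$. Apply Corollary~\ref{cor:full}. \qed
\end{proof}

\subsection{Private Initial Information}

The agents of a protocol often begin with secrets of their own, so that their information is not linearly ordered. This can be accommodated. Suppose that $O_i(s)=(O'_i(s),V_i(s))$, where the functions $O'_i$ are hierarchical and no transition changes any value $V_i(s)$. The values may be arbitrarily correlated. Agent $i$ sees the coins $c_i,\dots,c_n$ as before.

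\begin{corollary}
Realizability with sources $J$ is decidable for such environments, and finite-state protocols suffice.
\end{corollary}

\begin{proof}
Let agent $i$ observe only $O'_i$. Let its new actions be the functions from its possible values to $\act_i$, and let the environment apply the chosen function to $V_i(s)$. A set of functions yields a set of actions for each value, and every family of nonempty sets of actions arises in this way. So protocols translate in both directions, preserving the runs and finiteness of memory. Add propositions for the values, and replace each $K_i\chi$, recursively, by $\bigwedge_v(V_i=v\rightarrow K_i(V_i=v\rightarrow\chi))$. This preserves truth at every point, and Corollary~\ref{cor:full} applies. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

The conjecture of van der Meyden and Vardi fails for agents without coins, but it holds for agents with them. With coins, the information orders that admit synthesis from arbitrary specifications of knowledge and time are exactly those that admit temporal synthesis.

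Several questions remain. Our algorithm decides whether some finite amount of randomness suffices, and computes an amount that does. It does not decide realizability for a prescribed $\bm$, and we do not know how far its bound on $\bm$ can be reduced. We have also required the specification to hold for all outcomes of the coins, so that ignorance means only that a possibility cannot be excluded. One could ask instead that liveness hold with probability one, or that the probability of the witnesses stay bounded away from zero. Finally, the proof of Lemma~\ref{lem:proj} takes a greatest signature among the finitely many nodes over a local state. With asynchronous perfect recall there may be infinitely many such nodes, and a further argument would be needed.

\end{document}
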